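\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\nor}{\triangleleft}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
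\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Metabelian Hall invariants and jump loci]
{Metabelian Hall invariants and\\ the exact range of cohomology jump loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20J05, 57M05; Secondary 20E07, 52C35}
\keywords{Hall invariant, metabelian group, characteristic variety,
Alexander ideal, Alexander module}

\begin{abstract}
Matei and Suciu computed the number $\delta_\G(G)$ of normal subgroups of a
finitely-presented group $G$ with quotient $\G=\Z_q^s\rtimes\Z_p$ from the
characteristic varieties of $G$. We give a formula for every finite
metabelian group $\G$, in terms of the jump loci for the first cohomology of
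$G\times\Z$ with rank~$1$ coefficients over finite commutative rings. We
then find how far weaker data reach. The characteristic varieties determine
$\delta_\G$ if and only if $\G$ embeds in a product of affine groups of
finite fields. Among classes closed under subgroups and direct products, the
largest one whose Hall invariants are determined by the Alexander ideals, or
by the jump loci of $G$ itself over finite rings, consists of the metabelian
groups with abelian Sylow subgroups. For a single group $\G$ with no
non-abelian nilpotent quotient, the Alexander ideals suffice exactly when
$\G'$ is abelian and its primary components are modules over rings of
cyclotomic integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Hall invariants}
Let $G$ be a finitely-presented group and $\G$ a finite group. The invariant
\[
\delta_\G(G)=\abs{\Epi(G,\G)}/\abs{\Aut\G},
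\]
which goes back to Philip Hall \cite{HaP}, is the number of normal subgroups
of $G$ with quotient isomorphic to $\G$. Building on work of Fox \cite{Fx},
Matei and Suciu \cite{MS1} tied some of these numbers to the characteristic
varieties $V_d(G,\K)$. Their main result concerns the non-abelian groups
$M_{p,q^s}=\Z_q^s\rtimes\Z_p$, where $p\ne q$ are primes and $s$ is the
order of $q$ modulo $p$. It reads \cite[Theorem~7.7]{MS1}:
\begin{equation}
\label{eq:ms}
\delta_{M_{p,q^s}}(G)=\frac{p-1}{s(q^s-1)}\sum_{d\ge1}
\beta^{(q)}_{p,d}(G)\,(q^{sd}-1),
\end{equation}
where $(p-1)\beta^{(q)}_{p,d}(G)$ is the number of characters of order $p$
in $V_d(G,\F_{q^s})\setminus V_{d+1}(G,\F_{q^s})$.

Our aim is to find the targets $\G$ for which a formula of this kind can
exist, and to write the formula down. We consider three kinds of data: the
characteristic varieties, the Alexander ideals that define them, and the
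analogous jump loci over finite commutative rings. Such data {\em determine}
$\delta_\G$ if groups with the same data have the same $\G$-Hall invariant;
see Definition~\ref{def:det}.

\subsection{Earlier work}
In \cite{MS2}, Matei and Suciu extended a formula of Gasch\"utz \cite{Ga} to
a recursion that computes $\delta_\G(G)$ for all solvable $\G$. It runs over
the epimorphisms from $G$ to the quotients of $\G$ along a chief series, and
tests at each step whether a class in $H^2$ vanishes. Its input is a
presentation of $G$, and it leaves open what the jump loci can detect.

For knot groups, Hartley \cite{Har} used the Alexander matrix to decide the
existence of epimorphisms onto metabelian groups whose commutator subgroup
has square-free exponent. Traldi \cite{Tr}, extending and correcting results
of Inoue, showed that the Alexander ideals of a link determine its colorings
by modules over a principal ideal domain; Section~\ref{sec:closed} relies on
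the same Smith normal form argument. The reverse problem, of recovering
characteristic varieties from finite quotients, is studied by Suciu in
\cite{Su}. We know of no earlier result that identifies the targets $\G$
accessible to any of the three kinds of data.

\subsection{Metabelian representations}
Let $\G$ be a finite metabelian group, $C=\G/\G'$ its abelianization, and
$N=\G/D$ its largest nilpotent quotient. In Section~\ref{sec:count}, we
write $\delta_\G(G)$ as a single sum over the finite set $\Epi(H_1(G),C)$.
Its terms involve orders of first cohomology groups, and the obstruction to
lifting from $C$ to $N$. In Section~\ref{sec:obstruction}, we show that this
obstruction is measured by a jump in the {\em first} cohomology of
$G\times\Z$. The outcome is Theorem~\ref{thm:all}, which gives a formula for
all metabelian $\G$, split or not, and shows:
\begin{quote}
{\em The jump loci of $G\times\Z$ over finite rings determine $\delta_\G$ if
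and only if $\G$ is metabelian.}
\end{quote}

\subsection{Characteristic varieties}
Write $\Aff(\K)=\K\rtimes\K^*$. In Theorem~\ref{thm:fields}, we find the
exact range of \eqref{eq:ms}:
\begin{quote}
{\em The characteristic varieties determine $\delta_\G$ if and only if $\G$
embeds in a product of groups $\Aff(\K)$, with $\K$ a finite field.}
\end{quote}
Such a group has the form $\big(\bigoplus_i\K_i^{r_i}\big)\rtimes C$, where
the $\K_i$ are pairwise non-isomorphic simple modules, given by non-trivial
characters $\chi_i\colon C\to\K_i^*$. In Corollary~\ref{cor:gauss}, we
obtain:
\begin{equation}
\label{eq:gauss}
\delta_\G(G)=\frac{1}{s_\G}\sum_{\rho\in\Epi(G,C)}\ \prod_i
\binom{d_{\K_i}(\chi_i\rho)}{r_i}_{\abs{\K_i}}.
\end{equation}
Here $d_\K$ is the depth of a character, the factors are Gaussian binomial
coefficients, and $s_\G$ counts the automorphisms of $C$ that preserve the
isomorphism class of the module $\G'$.

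\subsection{Alexander ideals}
Passing from the varieties to their ideals enlarges the range. Suppose all
nilpotent quotients of $\G$ are abelian. In Theorem~\ref{thm:ideals}, we
prove:
\begin{quote}
{\em The Alexander ideals determine $\delta_\G$ if and only if $\G$ is
metabelian and $C$ acts on each primary component of $\G'$ through a ring of
cyclotomic integers.}
\end{quote}
If only groups $G$ with torsion-free $H_1(G)$ are allowed, the exact
condition on the module $\G'$ becomes that $\Z C/\ann\G'$ be a principal
ideal ring. Theorem~\ref{thm:closed} supplies the formula in both cases.

Nilpotent targets are taken up in Section~\ref{sec:nilpotent}. For a class
$\mathfrak{X}$ of finite groups that is closed under subgroups and finite
direct products, Theorem~\ref{thm:classes} says:
\begin{quote}
{\em The Alexander ideals determine $\delta_\G$ for all $\G\in\mathfrak{X}$
if and only if every group in $\mathfrak{X}$ is metabelian with abelian
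Sylow subgroups. The same is true of the jump loci of $G$ over finite rings.}
\end{quote}
Thus the factor $\Z$ in Theorem~\ref{thm:all} cannot be dropped. We do not
classify the individual groups with a non-abelian nilpotent quotient whose
Hall invariant is determined by the ideals; see Remark~\ref{rem:open}.

\subsection{Low-index subgroups and arrangements}
In Section~\ref{sec:apps}, we find all $k$ for which the characteristic
varieties determine the number of subgroups, or of normal subgroups, of
index $k$. We also show that all metabelian Hall invariants of a central
hyperplane arrangement are determined by its jump loci over finite rings.

\section{Alexander modules and jump loci}
\label{sec:prelim}

We first fix notation. Rings of coefficients are commutative, $\Z_m$ denotes
$\Z/m\Z$, and $I_K$ is the augmentation ideal of the group ring $\Z K$. If
$Y$ is a $K$-module and $\rho\colon G\to K$ a homomorphism, $Y_\rho$ is the
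resulting $G$-module. A finite module $Y$ over a commutative ring is the
direct sum of its primary components $Y_\fm$, indexed by maximal ideals. For
an ideal $J$, we let $Y[J]$ be the submodule annihilated by $J$.

\subsection{Alexander module}
Put $H=H_1(G)$ and $\Lambda=\Z H$. The {\em Alexander module} of $G$ is
$A_G=\Lambda\otimes_{\Z G}I_G$. The map $g\mapsto dg=1\otimes(g-1)$ is the
universal $1$-cocycle with values in a $\Lambda$-module:
\begin{equation}
\label{eq:univ}
Z^1(G,Y)=\Hom_\Lambda(A_G,Y).
\end{equation}
If $G=\langle x_i\mid r_j\rangle$, then $A_G$ has generators $dx_i$ and
relations $dr_j=\sum_i(\partial r_j/\partial x_i)\,dx_i$. A cocycle in
$Z^1(G,Y)$ defines a homomorphism to the metabelian group $Y\rtimes H$, so
$A_G$ depends only on $G/G''$.

For a module $W$ with $g$ generators, the Fitting ideal $\Fitt_j(W)$ is
generated by the minors of size $g-j$ of a presentation matrix. These ideals
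commute with base change, and
$\Fitt_j(W\oplus W')=\sum_{a+b=j}\Fitt_a(W)\Fitt_b(W')$; see
\cite[\S20.2]{Ei}. The {\em Alexander ideals} of $G$ are
$E_j(G)=\Fitt_j(A_G)$.

\subsection{Jump loci}
For a field $\K$, the {\em characteristic variety} $V_d(G,\K)$ is the zero
set of $E_d(G)$ in $\Hom(G,\K^*)$. By \eqref{eq:univ}, it consists of the
characters $\chi$ with $\dim Z^1(G,\K_\chi)>d$. The {\em depth}
$d_\K(\chi)$ of a non-trivial character is the largest $d$ with
$\chi\in V_d(G,\K)$; it equals $\dim H^1(G,\K_\chi)$. The {\em jump loci of
$G$ over finite rings} are the sets
\[
\Sigma_k(G,R)=\big\{\chi\in\Hom(G,R^*)\ \big|\ \abs{H^1(G,R_\chi)}\ge k\big\},
\]
where $R$ is a finite commutative ring and $k\ge1$.

\begin{definition}
\label{def:det}
The characteristic varieties (respectively, the Alexander ideals, or the
jump loci over finite rings) {\em determine} $\delta_\G$ if
$\delta_\G(G_1)=\delta_\G(G_2)$ whenever $G_1$, $G_2$ are finitely-presented
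groups and some isomorphism $H_1(G_1)\to H_1(G_2)$ matches all these objects.
For the jump loci of $G\times\Z$, the isomorphism is extended by the identity
of $\Z$.
\end{definition}

\begin{lemma}
\label{lem:data}
\begin{enumerate}
\item \label{rings}
The jump loci of $G$ over finite rings determine $\abs{Z^1(G,Y)}$ and
$\abs{H^1(G,Y)}$, for every finite $\Lambda$-module $Y$.
\item \label{local}
If $H_1(G_1)=H_1(G_2)$, and $A_{G_1}$, $A_{G_2}$ become isomorphic after
localization at each maximal ideal of $\Lambda$, then $G_1$ and $G_2$ have
the same Alexander ideals and the same jump loci over finite rings.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{rings} We have $\abs{Z^1(G,Y)}=\abs{H^1(G,Y)}\cdot\abs{Y/Y^H}$, so it
suffices to treat $Z^1$. Let $R=\Lambda/\ann Y$, and make $R'=R\oplus Y$ a
ring by setting $Y^2=0$. For the tautological character
$\chi\colon H\to R^*\subset R'^*$, we have $R'_\chi=R_\chi\oplus Y$. Hence
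$\abs{Z^1(G,Y)}=\abs{Z^1(G,R'_\chi)}/\abs{Z^1(G,R_\chi)}$.

\eqref{local} Equality of Fitting ideals can be checked locally. For finite
$Y$, the group $\Hom(A_G,Y)$ is the sum of the groups
$\Hom((A_G)_\fm,Y_\fm)$.
\end{proof}

The next construction will supply counterexamples with torsion-free
abelianization.

\begin{lemma}
\label{lem:test}
For each finite group $\G$, there is a finitely-presented group $\wG$, with
$H_1(\wG)$ free abelian, and an epimorphism $\wG\surj\G$ that identifies
$\wG'$ with $\G'$. If $1\ne L\le\G'$ is normal in $\G$, then
$H_1(\wG/L)=H_1(\wG)$ and $\delta_\G(\wG)>0=\delta_\G(\wG/L)$.
\end{lemma}

\begin{proof}
Choose $\Z^n\surj\G/\G'$, and let $\wG$ be the fiber product of $\G$ and
$\Z^n$ over $\G/\G'$. Its commutator subgroup is $\G'\times0$, with quotient
$\Z^n$. The commutator subgroup of $\wG/L$ is smaller than $\G'$, so $\wG/L$
does not map onto $\G$.
\end{proof}

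\section{Counting metabelian representations}
\label{sec:count}

In this section, $\G$ is a finite metabelian group. We let $D$ be the last
term of its lower central series, and put $N=\G/D$ and $C=\G/\G'=N/N'$. Both
$D$ and $N'$ are $\Z C$-modules, and $I_CD=D$. We begin with a standard
vanishing result.

\begin{lemma}
\label{lem:vanish}
Let $Y$ be a finite $\Z C$-module with $I_CY=Y$. Then all subquotients of
$Y$ have the same property, and $H^i(N,Y)=0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, the hypothesis means that $Y_\fm=0$ whenever
$\fm\supset I_C$, that is, $C$ acts non-trivially on each composition factor
of $Y$. This gives the first claim, and reduces the second to the case of a
simple module $Y$, of order a power of $p$. The Sylow $p$-subgroup of $N$
acts trivially on $Y$. So the normal Hall $p'$-subgroup $N_0$ acts
non-trivially, and $Y^{N_0}=0$. As the orders are coprime, $H^i(N_0,Y)=0$ for
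all $i$. Now apply the Hochschild--Serre spectral sequence.
\end{proof}

In particular, $\G=D\rtimes N$. Let $\mu(Y)=\mu(Y,D)$ be the M\"obius
function of the lattice of submodules of $D$. It vanishes unless $Y$ is an
intersection of maximal submodules, that is, unless $D/Y$ is semisimple. In
that case the interval $[Y,D]$ is a product of lattices of subspaces, so
$\mu(Y)$ is non-zero, of sign $(-1)^{\operatorname{length}(D/Y)}$; see
\cite[\S3.10]{St}. For $\rho\in\Epi(G,C)$, set
\begin{equation}
\label{eq:e}
e(\rho)=\sum_{Y\le D}\mu(Y)\abs{H^1(G,Y_\rho)}.
\end{equation}
Also, set $\epsilon(\rho)=1$ if $\rho$ lifts to $N$, and $\epsilon(\rho)=0$
otherwise.

\begin{prop}
\label{prop:count}
Let $\nu\colon G\surj N$ be an epimorphism, inducing $\rho\colon G\surj C$.
Exactly $\abs{D}e(\rho)$ epimorphisms $G\surj\G$ lift $\nu$. Consequently,
\begin{equation}
\label{eq:count}
\abs{\Epi(G,\G)}=\abs{D}\sum_{\rho\in\Epi(G,C)}
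\epsilon(\rho)\abs{Z^1(G,N'_\rho)}e(\rho).
\end{equation}
\end{prop}

\begin{proof}
The lifts of $\nu$ are the maps $(f,\nu)\colon G\to D\rtimes N$, with
$f\in Z^1(G,D_\rho)$. The image of such a lift meets $D$ in the submodule
$f(\ker\nu)$, and the lift is onto precisely when this submodule is $D$.

Fix $Y\le D$. We have $f(\ker\nu)\subset Y$ if and only if $f\bmod Y$ is
inflated from $N$. By Lemma~\ref{lem:vanish}, this means that $f\bmod Y$ is
one of the $\abs{D/Y}$ coboundaries. Each of these lifts to $D$, in
$\abs{Z^1(G,Y_\rho)}=\abs{Y}\abs{H^1(G,Y_\rho)}$ ways. So
$\abs{D}\abs{H^1(G,Y_\rho)}$ cocycles satisfy $f(\ker\nu)\subset Y$, and
M\"obius inversion gives the first claim.

An epimorphism $\rho$ has $\epsilon(\rho)\abs{Z^1(G,N'_\rho)}$ lifts to $N$.
All are onto, since $N'$ lies in the Frattini subgroup of the nilpotent group
$N$. This gives \eqref{eq:count}.
\end{proof}

\section{The lifting obstruction}
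\label{sec:obstruction}

We now express $\epsilon(\rho)$ through orders of groups of $1$-cocycles.

\subsection{A module attached to an extension}
\label{subsec:module}
Let $1\to B\to E\to Q\to1$ be an extension of finite groups, with $B$
abelian. There is an exact sequence of $Q$-modules, due to Crowell
\cite{Cr},
\[
0\to B\to\Z Q\otimes_{\Z E}I_E\xrightarrow{\ \partial\ }I_Q\to0,
\]
in which $b\mapsto db$ and $\partial(dg)=\bar g-1$. Choose $m\ge1$ with
$mB=0$. Since $I_Q$ and $\Z Q/I_Q$ are free abelian, reduction modulo $m$
gives an exact sequence of finite modules
\[
0\to B\to M_1\xrightarrow{\ \partial\ }M_0\to\Z_m\to0,\qquad M_0=\Z_mQ.
\]
The homomorphism $g\mapsto(dg,\bar g)$ embeds $E$ in $M_1\rtimes Q$. By
comparing orders, its image is $\{(y,c)\mid\partial y=c-1\}$. Therefore
$\rho\colon G\to Q$ lifts to $E$ if and only if there is a cocycle
$f\in Z^1(G,(M_1)_\rho)$ with
\begin{equation}
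\label{eq:lift}
\partial f(g)=\rho(g)-1,\quad\text{for all }g\in G.
\end{equation}

Let $X=M_1\oplus M_0$. We make $X$ a $(Q\times\Z)$-module by letting the
generator $z$ of $\Z$ act as $z(y,u)=(y,u+\partial y)$. Write $X_\rho$ for
its pull-back to $G\times\Z$.

\begin{prop}
\label{prop:obstruction}
For an epimorphism $\rho\colon G\surj Q$, the number
\[
\kappa(\rho)=\frac{\abs{Z^1(G\times\Z,X_\rho)}}
{\big|M_1^Q\big|\cdot\abs{M_0}\cdot\abs{Z^1(G,(B\oplus M_0)_\rho)}}
\]
lies in $(0,1]$, and equals $1$ if and only if $\rho$ lifts to $E$.
\end{prop}

\begin{proof}
A cocycle on $G\times\Z$ is given by its restriction $(f_1,f_0)$ to $G$ and
its value $(y,u)$ at $z$. These are subject to the single condition
$(z-1)(f_1(g),f_0(g))=(g-1)(y,u)$, for all $g\in G$. In components, this says
that $y\in M_1^Q$ and
\begin{equation}
\label{eq:u}
\partial f_1(g)=(\rho(g)-1)u,\quad\text{for all }g\in G,
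\end{equation}
while $f_0\in Z^1(G,(M_0)_\rho)$ is arbitrary. Let $T$ be the subgroup of
those $u\in M_0$ for which some cocycle $f_1$ solves \eqref{eq:u}. For
$u\in T$, the solutions form a coset of $Z^1(G,B_\rho)$. Hence
$\kappa(\rho)=\abs{T}/\abs{M_0}$.

Taking $f_1$ to be a coboundary shows that $T\supset\partial M_1$. Since
$M_0/\partial M_1$ is generated by $1$, we have $T=M_0$ if and only if
$1\in T$. This is condition \eqref{eq:lift}.
\end{proof}

For a metabelian group $\G$, we apply this to $1\to N'\to N\to C\to1$.

\begin{theorem}
\label{thm:all}
If $\G$ is a finite metabelian group, then, for every finitely-presented
group $G$,
\begin{equation}
\label{eq:all}
\delta_\G(G)=\frac{\abs{D}}{\abs{\Aut\G}}\sum_{\rho\in\Epi(H_1(G),C)}
\lfloor\kappa(\rho)\rfloor\,\abs{Z^1(G,N'_\rho)}
\sum_{Y\le D}\mu(Y)\abs{H^1(G,Y_\rho)}.
\end{equation}
For an arbitrary finite group $\G$, the jump loci of $G\times\Z$ over finite
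rings determine $\delta_\G$ if and only if $\G$ is metabelian.
\end{theorem}

\begin{proof}
The formula combines Propositions~\ref{prop:count} and
\ref{prop:obstruction}. All the modules that occur in it are finite modules
over $H_1(G\times\Z)$. If $z$ acts trivially on such a module $Y$, then
$Z^1(G\times\Z,Y)=Z^1(G,Y)\times Y^G$. So Lemma~\ref{lem:data}\eqref{rings},
applied to $G\times\Z$, shows that the jump loci determine each term.

If $\G''\ne1$, the groups $\wG$ and $\wG/\G''$ of Lemma~\ref{lem:test} have
different $\G$-Hall invariants. They have the same maximal metabelian
quotient, and so do their products with $\Z$. Their Alexander modules
therefore agree, before and after taking the product.
\end{proof}

\begin{remark}
Proposition~\ref{prop:obstruction} does not require $Q$ to be abelian. Thus
every obstruction in the recursion of \cite{MS2} for solvable targets can be
replaced by a count of $1$-cocycles, with coefficients of higher rank.
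\end{remark}

\section{Closed formulas}
\label{sec:closed}

In this section, we evaluate $e(\rho)$ in terms of the Alexander ideals,
under a hypothesis on the module $D$.

\begin{definition}
\label{def:cyc}
Let $\G$ be a finite metabelian group. For each non-zero primary component
$D_\fm$ of the $\Z C$-module $D$, put $S_\fm=\Z C/\ann D_\fm$. We call $\G$
{\em principal} if each of the finite local rings $S_\fm$ is a principal
ideal ring. We call $\G$ {\em cyclotomic} if each $D_\fm$ is annihilated by
the kernel of some ring homomorphism $\psi_\fm\colon\Z C\to\C$.
\end{definition}

The kernels in question are the minimal primes of $\Z C$, and the images are
rings of cyclotomic integers $\Z[\zeta]$.

\subsection{Higher depths}
\label{subsec:depths}
Fix $\rho\in\Epi(G,C)$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\G$ is cyclotomic;
\item[(ii)] $\G$ is principal, and $H_1(G)$ is torsion-free.
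\end{enumerate}
For each $\fm$, there is then a discrete valuation ring $\OO$ mapping onto
$S_\fm$, and a character $\chi\colon G\to\OO^*$ that lifts
$G\to C\to S_\fm^*$. In case~(i), take the localization of the Dedekind
domain $\psi_\fm(\Z C)$ at $\psi_\fm(\fm)$, and $\chi=\psi_\fm\rho$. In
case~(ii), use the fact that every finite local principal ideal ring is a
quotient of a discrete valuation ring \cite{Hu}, and lift on a basis of
$H_1(G)$.

Let $\pi$ be a uniformizer of $\OO$, let $q=\abs{\OO/\pi}$, and write
\[
D_\fm\cong\OO/\pi^{\lambda_1}\oplus\cdots\oplus\OO/\pi^{\lambda_r},
\qquad\lambda_1\ge\cdots\ge\lambda_r\ge1.
\]
For $k\ge1$, define
\[
d_k=\#\big\{j\ge1\ \big|\ \chi(E_j(G))\,\OO\subset
\pi^k\chi(E_{j+1}(G))\,\OO\big\}.
\]
The numbers $q$, $r$, $\lambda_i$, $d_k$ depend on $\fm$, and the $d_k$ also
depend on $\rho$.

\begin{prop}
\label{prop:e}
Under either assumption, $d_1$ is the depth of $\chi\bmod\pi$, and
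\begin{equation}
\label{eq:eclosed}
e(\rho)=\prod_\fm\ \prod_{i=1}^{r}q^{d_1+\cdots+d_{\lambda_i-1}}
\big(q^{d_{\lambda_i}}-q^{i-1}\big).
\end{equation}
\end{prop}

\begin{proof}
The sum \eqref{eq:e} factors over the primary components of $D$, so fix
$\fm$. Since $\fm\not\supset I_C$, the character $\chi$ is non-trivial modulo
$\pi$. Hence the map $A_G\otimes_\chi\OO\to\OO$, $dg\mapsto\chi(g)-1$, is
onto, and
\[
A_G\otimes_\chi\OO\cong\OO\oplus W,\qquad
W=\bigoplus_{j\ge1}\OO/\pi^{a_j},\qquad\infty\ge a_1\ge a_2\ge\cdots,
\]
where $\pi^\infty=0$ and almost all $a_j$ vanish. For $j\ge1$, we get
$\chi(E_j(G))\OO=\pi^{a_j+a_{j+1}+\cdots}\OO$. It follows that
$d_k=\#\{j\mid a_j\ge k\}$. In particular, $d_1=\dim W/\pi W$ is the depth of
$\chi\bmod\pi$.

The $\Z C$-submodules $Y$ of $D_\fm$ are its $\OO$-submodules. For each of
them, \eqref{eq:univ} gives
$\abs{H^1(G,Y_\rho)}=\abs{Z^1(G,Y_\rho)}/\abs{Y}=\abs{\Hom_\OO(W,Y)}$. By
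M\"obius inversion, the $\fm$-factor of $e(\rho)$ is the number of
surjections $W\to D_\fm$.

A map $(f_1,\dots,f_r)\colon W\to D_\fm$ is onto if and only if the
reductions $\bar f_i\in\Hom(W,\OO/\pi)$ are linearly independent. The
reductions of the maps $W\to\OO/\pi^k$ form a subspace $U_k$ of dimension
$d_k$. We have $U_{k+1}\subset U_k$, and each vector in $U_k$ has
$q^{d_1+\cdots+d_{k-1}}$ lifts. Once independent vectors
$\bar f_1,\dots,\bar f_{i-1}$ are chosen, they all lie in $U_{\lambda_i}$, so
there remain $q^{d_{\lambda_i}}-q^{i-1}$ choices for $\bar f_i$.
\end{proof}

Now suppose all nilpotent quotients of $\G$ are abelian, so that $N=C$,
$D=\G'$, and $\G=D\rtimes C$. Let $s_\G$ be the number of
$\alpha\in\Aut C$ for which the $C$-modules $D_\alpha$ and $D$ are
isomorphic.

\begin{theorem}
\label{thm:closed}
Let $\G$ be a finite metabelian group, all of whose nilpotent quotients are
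abelian. Under either assumption from \S\ref{subsec:depths},
\[
\delta_\G(G)=\frac{1}{s_\G\abs{\Aut_CD}}\sum_{\rho\in\Epi(G,C)}\ \prod_\fm\
\prod_{i=1}^{r}q^{d_1+\cdots+d_{\lambda_i-1}}
\big(q^{d_{\lambda_i}}-q^{i-1}\big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:count}, $\abs{\Epi(G,\G)}=\abs{D}\sum_\rho e(\rho)$. In view of
\eqref{eq:eclosed}, it remains to show that
$\abs{\Aut\G}=\abs{D}s_\G\abs{\Aut_CD}$. Take $G=\G$, so that each $\rho$ is
given by some $\alpha\in\Aut C$. Lemma~\ref{lem:vanish} and the
inflation--restriction sequence yield $H^1(\G,Y_\rho)=\Hom_C(D,Y_\alpha)$.
Thus $e(\rho)$ counts the $C$-linear surjections $D\to D_\alpha$. There are
$\abs{\Aut_CD}$ of these if $D_\alpha\cong D$, and none otherwise.
\end{proof}

\begin{cor}
\label{cor:gauss}
Let $\G$ be metabelian, with $\G'\cong\bigoplus_i\K_i^{r_i}$, where the
$\K_i=\Z C/\fm_i$ are distinct simple modules, on which $C$ acts by
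non-trivial characters $\chi_i$. Then formula \eqref{eq:gauss} holds.
\end{cor}

\begin{proof}
We have $D=\G'$. Each $\fm_i$ contains a minimal prime, so $\G$ is
cyclotomic. All the exponents $\lambda$ equal $1$, and
$\Aut_CD=\prod_i\GL(r_i,\K_i)$.
\end{proof}

For $\G=M_{p,q^s}$, we have $s_\G=s$, and \eqref{eq:gauss} becomes
\eqref{eq:ms}.

\begin{cor}
\label{cor:sylow}
Theorem~\ref{thm:closed} applies, for all $G$, to every finite metabelian
group $\G$ with abelian Sylow subgroups.
\end{cor}

\begin{proof}
The nilpotent quotients of $\G$ are abelian. Let $D_\fm$ be a $p$-group. It
lies in every Sylow $p$-subgroup of $\G$, so the Sylow $p$-subgroup $C_p$ of
$C$ acts trivially on it. Hence $D_\fm$ is a primary module over
$\Z_{(p)}[C/C_p]$. This ring is a product of rings $\Z_{(p)}[\zeta]$, and
$D_\fm$ is a module over just one factor. Thus $\G$ is cyclotomic.
\end{proof}

\begin{example}
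Let $\G$ be the dihedral group of order $2q^k$, with $q$ an odd prime. Here
$\OO=\Z_{(q)}$, and
\[
\delta_\G(G)=\frac{1}{q^{k-1}(q-1)}\sum_{\rho\colon G\surj\{\pm1\}}
q^{d_1+\cdots+d_{k-1}}(q^{d_k}-1).
\]
For the free group of rank $n$, all the $d_j$ equal $n-1$.
\end{example}

\section{The range of the characteristic varieties}
\label{sec:fields}

We next show that Corollary~\ref{cor:gauss} cannot be improved.

\begin{theorem}
\label{thm:fields}
For a finite group $\G$, the following are equivalent.
\begin{enumerate}
\item \label{f1}
The characteristic varieties, over all fields, determine $\delta_\G$.
\item \label{f2}
They determine $\delta_\G$ among groups with torsion-free abelianization.
\item \label{f3}
$\G$ is metabelian, and $\G'$ is a direct sum of simple modules on which
$\G/\G'$ acts non-trivially.
\item \label{f4}
$\G$ embeds in a finite product of groups $\Aff(\K)$, with $\K$ a finite
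field.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be the smallest normal subgroup of $\G$ such that
$\G''\le L\le\G'$ and $\G'/L$ is a direct sum of simple modules with
non-trivial action. It exists because this class of modules is closed under
direct sums and submodules. Condition \eqref{f3} says that $L=1$.

We claim that, for any field $\K$, every homomorphism
$\theta=(f,\chi)\colon\wG\to\Aff(\K)$ kills $L$. We may assume that
$\theta(\G')\ne1$, and then $\chi\ne1$. The group $\theta(\G')$ is a finite,
non-zero additive subgroup of $\K$, stable under the subring generated by the
values of $\chi$. That subring is thus a finite domain, hence a field. So
$\theta(\G')$ is a vector space over it, that is, a direct sum of simple
modules with non-trivial action. The claim follows.

\eqref{f2}$\Rightarrow$\eqref{f3}. By the claim,
$Z^1(\wG,\K_\chi)=Z^1(\wG/L,\K_\chi)$ for all $\K$ and $\chi$. So $\wG$ and
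$\wG/L$ have the same characteristic varieties, and Lemma~\ref{lem:test}
forces $L=1$.

\eqref{f3}$\Rightarrow$\eqref{f1} is Corollary~\ref{cor:gauss}, and
\eqref{f1}$\Rightarrow$\eqref{f2} is clear.

\eqref{f4}$\Rightarrow$\eqref{f3}. Apply the claim to the maps
$\wG\to\G\to\Aff(\K)$.

\eqref{f3}$\Rightarrow$\eqref{f4}. The group
$\G=\big(\bigoplus\K_i^{r_i}\big)\rtimes C$ embeds in
$C\times\prod\Aff(\K_i)^{r_i}$, and $C$ embeds in a product of
multiplicative groups of finite fields.
\end{proof}

\section{The range of the Alexander ideals}
\label{sec:ideals}

In this section, we prove the converse of Theorem~\ref{thm:closed}. The
first step separates the individual terms of \eqref{eq:e}. The second plays
off a matrix against its transpose, an idea used for knots by Fox and
Smythe~\cite{FS}.

\subsection{Separating the terms}
Let $\G$ be a finite metabelian group, and $Q$ a finitely-presented group
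with an epimorphism $\nu_0\colon Q\surj N$. Put $H=H_1(Q)$ and
$\Lambda=\Z H$, and regard $D$ as a $\Lambda$-module through $\nu_0$.

\begin{lemma}
\label{lem:separate}
Suppose the Alexander ideals determine $\delta_\G$ among groups with
abelianization $H$. Let $\fm$ be a maximal ideal of $\Lambda$ with
$D_\fm\ne0$, and let $Y$ be a submodule with
$\fm D_\fm\subset Y\subset D_\fm$. Then, for a finitely-generated
$\Lambda$-module $W$, the order of $\Hom_\Lambda(W,Y)$ depends only on the
Fitting ideals of $W$.
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be the monoid, under direct sum, of isomorphism classes of
finite $\Lambda$-modules $W$ with $I_HW=W$. For $W\in\mathcal{M}$, the group
$G_W=W\rtimes Q$ is finitely-presented, with abelianization $H$. For every
$\Lambda$-module $Z$, restriction gives
\begin{equation}
\label{eq:split}
Z^1(G_W,Z)=Z^1(Q,Z)\oplus\Hom_\Lambda(W,Z).
\end{equation}
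Hence $A_{G_W}\cong A_Q\oplus W$, and the Alexander ideals of $G_W$ depend
only on the Fitting ideals of $W$.

Put $h_Z(W)=\abs{\Hom_\Lambda(W,Z)}$. For finite $Z$, this is a homomorphism
from $\mathcal{M}$ to $\mathbb{Q}^*$. The subgroup $W$ dies in every
nilpotent quotient of $G_W$. So Proposition~\ref{prop:count} and
\eqref{eq:split} give
\[
\abs{\Epi(G_W,\G)}=\abs{D}\sum_{\nu\in\Epi(Q,N)}\ \sum_{Z\le D}
\mu(Z)\abs{H^1(Q,Z_\nu)}\,h_{Z_\nu}(W).
\]
Collect equal functions, writing the right side as $\sum_hc_h\,h(W)$. No
cancellation occurs. Indeed, for a maximal ideal $\fn\not\supset I_H$ and $k$
large, $h_{Z_\nu}(\Lambda/\fn^k)$ is the order of the $\fn$-primary part of
$Z_\nu$. Thus $h_{Z_\nu}$ determines the length of $Z$, and with it the sign
of $\mu(Z)$, when $\mu(Z)\ne0$. Therefore $c_h\ne0$ for every $h=h_{Z_\nu}$
with $D/Z$ semisimple.

Let $\mathcal{E}\subset\mathcal{M}\times\mathcal{M}$ be the submonoid of
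pairs with equal Fitting ideals, and let $p_1$, $p_2$ be its projections. By
hypothesis,
\[
\sum_hc_h\,(h\circ p_1-h\circ p_2)=0\quad\text{on }\mathcal{E}.
\]
As $\mathcal{E}$ contains the diagonal, $h\circ p_a=h'\circ p_b$ is possible
only for $h=h'$. Distinct characters of a monoid are linearly independent
\cite[VI, \S4]{La}. Hence $h\circ p_1=h\circ p_2$ whenever $c_h\ne0$.

Apply this to $\nu=\nu_0$ and
$Z=Y\oplus\bigoplus_{\fn\ne\fm}D_\fn$. Let $\fa=\ann D_\fm$, and let $W$ be
any finitely-generated module. Then $W/\fa W$ lies in $\mathcal{M}$, and
$h_Z(W/\fa W)=\abs{\Hom_\Lambda(W,Y)}$. Finally, expanding minors gives
\[
\Fitt_j(W/\fa W)=\sum_{i\ge0}\fa^i\Fitt_{j+i}(W),
\]
so the Fitting ideals of $W$ determine those of $W/\fa W$.
\end{proof}

\subsection{A criterion for principal ideal rings}
We also need the following fact from commutative algebra.

\begin{lemma}
\label{lem:pir}
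Let $(S,\fn)$ be a finite local ring, and $T$ a faithful finite $S$-module.
Suppose
\begin{equation}
\label{eq:dual}
\abs{JY}\cdot\abs{Y[J]}=\abs{Y}
\end{equation}
for all ideals $J$ and all submodules $Y$ with $\fn T\subset Y\subset T$.
Then $S$ is a principal ideal ring.
\end{lemma}

\begin{proof}
We may assume $\fn\ne0$. Dimensions are taken over $S/\fn$. We first show
that the socle $S[\fn]$ has dimension $1$. If not, let $J$ be a
$2$-dimensional subspace of it. Given $v_1,\dots,v_n\in T$, apply
\eqref{eq:dual} to $Y=\fn T+\sum Sv_i$. We find that $\sum Jv_i$ has the same
dimension as the span of the $v_i$ in the vector space $T/T[J]$. In
particular, $\dim Jv\le1$ for all $v$.

Choose $v$ with $Jv\ne0$, and a basis $a,b$ of $J$ with $av\ne0=bv$. Since
$T$ is faithful, $bw\ne0$ for some $w$. Then $v$ and $w$ are independent in
$T/T[J]$, so $av$ and $bw$ are independent, while $aw$ is a multiple of $bw$.
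It follows that $a(v+w)$ and $b(v+w)=bw$ are independent. This contradicts
$\dim J(v+w)\le1$.

So $S$ has simple socle, and is therefore self-injective \cite[\S21.2]{Ei}.
Pick $v\in T$ not annihilated by the socle. Then $Sv\cong S$, and
$T\cong S\oplus T_1$. The modules $T$ and $Y=\fn\oplus T_1$ have the same
socle. By \eqref{eq:dual} with $J=\fn$, we get
$\abs{T/\fn T}=\abs{Y/\fn Y}$, that is, $\abs{S/\fn}=\abs{\fn/\fn^2}$. Hence
$\fn$ is principal, and every ideal is a power of $\fn$.
\end{proof}

\begin{theorem}
\label{thm:ideals}
Let $\G$ be a finite group, all of whose nilpotent quotients are abelian.
\begin{enumerate}
\item \label{i1}
The Alexander ideals determine $\delta_\G$ among groups with torsion-free
abelianization if and only if $\G$ is metabelian and principal.
\item \label{i2}
The Alexander ideals determine $\delta_\G$ if and only if $\G$ is metabelian
and cyclotomic.
\end{enumerate}
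In both statements, the ``only if'' part holds for every finite group $\G$.
\end{theorem}

\begin{proof}
The ``if'' parts follow from Theorem~\ref{thm:closed}. For the converses, let
$\G$ be any finite group. Comparing $\wG$ with $\wG/\G''$ shows that $\G$ is
metabelian.

\eqref{i1} Use Lemma~\ref{lem:separate}, with $Q$ a free group. Given an
ideal $J=(a_1,\dots,a_g)$ of $\Lambda$, consider the modules
\[
W_1=\Lambda/J\oplus\Lambda^{g-1},\qquad
W_2=\Lambda^g/\Lambda\cdot(a_1,\dots,a_g).
\]
For both, $\Fitt_j$ equals $0$, $J$, or $\Lambda$, according as $j<g-1$,
$j=g-1$, or $j\ge g$. On the other hand,
\[
\abs{\Hom(W_1,Y)}=\abs{Y[J]}\cdot\abs{Y}^{g-1},\qquad
\abs{\Hom(W_2,Y)}=\abs{Y}^g/\abs{JY}.
\]
So \eqref{eq:dual} holds for $S=S_\fm$ and $T=D_\fm$. By
Lemma~\ref{lem:pir}, $\G$ is principal.

\eqref{i2} By the first part, $\G$ is principal. Now use
Lemma~\ref{lem:separate} with $Q=N$, so that $\Lambda=\Z C$. Let
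$\fp_1,\dots,\fp_t$ be the minimal primes of $\Lambda$, and put
\[
W_1=\bigoplus_{i=1}^t\Lambda/\fp_i,\qquad
W_2=\Lambda\oplus\big(W_1/\Lambda\cdot(1,\dots,1)\big).
\]
Let $\fs_k$ be the sum of all products of $k$ distinct ideals $\fp_i$, with
$\fs_k=\Lambda$ for $k\le0$. Since $\Lambda$ is reduced, $\fs_t=0$. We have
$\Fitt_j(W_1)=\fs_{t-j}$. After the relation $(1,\dots,1)$ is adjoined, the
minors of size $k\le t$ generate $\fs_k+\fs_{k-1}=\fs_{k-1}$. Thus
$\Fitt_j(W_2)=\fs_{t-j}$ for $j\ge1$, and $\Fitt_0(W_2)=0=\fs_t$. So $W_1$
and $W_2$ have the same Fitting ideals. For $Y=D_\fm$,
\[
\abs{\Hom(W_1,Y)}=\prod_i\abs{Y[\fp_i]},\qquad
\abs{\Hom(W_2,Y)}=\frac{\abs{Y}\prod_i\abs{Y[\fp_i]}}{\abs{\sum_iY[\fp_i]}}.
\]
Hence $Y=\sum_iY[\fp_i]$. The ideals of $S_\fm$ are totally ordered, so the
submodules $Y[\fp_i]$ are too. One of them must equal $Y$, and so $\G$ is
cyclotomic.
\end{proof}

\begin{example}
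The Hall invariant of the dihedral group of order $18$ is determined by the
Alexander ideals, but not by the characteristic varieties.

Next, let $\G=\Z_9\rtimes\Z_6$, where the generator $t$ acts as
multiplication by $2$. This group is principal. It is not cyclotomic, since
the four cyclotomic factors of $t^6-1$ take the values $1,3,7,3$ at $t=2$. So
the ideals determine $\delta_\G$ for link groups and arrangement groups, but
not for all groups.

Finally, $\big(\Z[t]/(3,t+1)^2\big)\rtimes\Z_6$ is a split metabelian group
of order $162$ that is not principal.
\end{example}

\section{Nilpotent targets}
\label{sec:nilpotent}

We now show that the jump loci of $G$ alone cannot account for all
metabelian groups, even over arbitrary finite rings.

\begin{prop}
\label{prop:twist}
Let $P$ be a finite $p$-group of class $2$, such that $U=P/Z(P)$ is
isomorphic to $\F_p^3$ and the commutator induces an isomorphism
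$\bigwedge^2U\to P'$. There are finitely-presented groups $G_1$, $G_2$, with
abelianization $\Z^6$, whose Alexander modules are isomorphic at every
maximal ideal, and for which $\abs{\Hom(G_1,P)}\ne\abs{\Hom(G_2,P)}$.
\end{prop}

\begin{proof}
Both groups have generators $x_1,x_2,x_3,y_1,y_2,y_3$, and relators that are
products of commutators $[v,w]=vwv^{-1}w^{-1}$ of generators. The cocycle $d$
is additive on such products, and
\begin{equation}
\label{eq:comm}
d[v,w]=(v-1)\,dw-(w-1)\,dv.
\end{equation}
Whether six elements of $P$ satisfy the relators depends only on their images
in $U$. We record these images as a pair $(x,y)$ of $3\times3$ matrices over
$\F_p$, with columns $x_i$ and $y_i$. The number of homomorphisms to $P$ is
then $\abs{Z(P)}^6$ times the number of admissible pairs. Let $n(w)$ be the
number of matrices $x$ with $\bigwedge^2x=w$.

{\em The case $p>2$.} For an integer $u$ prime to $p$, let $G(u)$ have
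relators
\[
[y_i,y_j]^p,\qquad[x_i,x_j][y_i,y_j]^{-u}\qquad(1\le i<j\le3).
\]
Take $G_1=G(1)$ and $G_2=G(u)$, with $u$ a non-square modulo $p$. At a
maximal ideal containing $p$, the integer $u$ is a unit, and multiplying each
$dy_i$ by $u$ carries one relation module onto the other. At any other
maximal ideal, both relation modules are spanned by the elements $d[x_i,x_j]$
and $d[y_i,y_j]$. So the Alexander modules are locally isomorphic.

A pair is admissible for $G(u)$ if $\bigwedge^2x=u\bigwedge^2y$. The two
counts thus differ by
\[
\sum_wn(w)^2-\sum_wn(uw)\,n(w)=\frac12\sum_w\big(n(w)-n(uw)\big)^2.
\]
We have $n(\id)>0$. But $n(u\cdot\id)=0$, since
$\det\bigwedge^2x=(\det x)^2$, whereas $u^3$ is not a square. So the
difference is positive.

{\em The case $p=2$.} For $1\le i<j\le3$, give $G_1$ the relators
$[x_i,x_j][y_i,y_j]$, and $G_2$ the relators $[x_i,y_j][y_i,x_j]$. By
\eqref{eq:comm}, exchanging $dx_k$ and $dy_k$ for all $k$ turns the relations
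of $A_{G_1}$ into those of $A_{G_2}$. These modules are therefore isomorphic.

Over $\F_2$, there are $1$, $49$, $294$, $168$ matrices of rank $0$, $1$,
$2$, $3$, respectively. The map $\bigwedge^2$ is a bijection on
$\GL(3,\F_2)$, and kills the $50$ matrices of rank at most $1$. It sends
matrices of rank $2$ to matrices of rank $1$, with fibers of size $6$, by
equivariance. So the number of admissible pairs for $G_1$ is
\[
\sum_wn(w)^2=50^2+49\cdot6^2+168=4432.
\]
For $G_2$, the condition is $x_i\wedge y_j+y_i\wedge x_j=0$, for $i<j$. It is
invariant under $(x,y)\mapsto(gxh,gyh)$, for invertible $g$ and $h$. So, to
count the solutions $y$ when $x$ has rank $r$, we may assume that $x_i$ is
the basis vector $e_i$ for $i\le r$, and is $0$ otherwise. For $r=0$, there
are $512$ solutions. For $r=1$, we need $y_2,y_3\in\langle e_1\rangle$, which
gives $32$. For $r=2$, we need $y_3=0$, together with three independent
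linear conditions on $(y_1,y_2)$, which gives $8$. For $r=3$, the matrix $y$
must be scalar, which gives $2$. The total is
\[
512+49\cdot32+294\cdot8+168\cdot2=4768\ne4432.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:classes}
Let $\mathfrak{X}$ be a class of finite groups, closed under isomorphisms,
subgroups, and finite direct products. The following are equivalent.
\begin{enumerate}
\item \label{c1}
The Alexander ideals determine $\delta_\G$, for all $\G\in\mathfrak{X}$.
\item \label{c2}
The jump loci of $G$ over finite rings determine $\delta_\G$, for all
$\G\in\mathfrak{X}$.
\item \label{c3}
Every group in $\mathfrak{X}$ is metabelian, with abelian Sylow subgroups.
\end{enumerate}
The equivalence remains true if only groups $G$ with torsion-free
abelianization are considered.
\end{theorem}

\begin{proof}
Assume \eqref{c3}. Then \eqref{c1} is Corollary~\ref{cor:sylow}. Moreover,
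$N'=1$ and $\epsilon=1$ in \eqref{eq:count}, so \eqref{c2} follows from
Lemma~\ref{lem:data}\eqref{rings}.

Now assume \eqref{c3} fails. By Lemma~\ref{lem:data}\eqref{local}, it is
enough to find two groups, with the same free abelian $H_1$ and locally
isomorphic Alexander modules, that are distinguished by some $\delta_\G$ with
$\G\in\mathfrak{X}$. If $\mathfrak{X}$ contains a non-metabelian group $\G$,
take $\wG$ and $\wG/\G''$.

Otherwise, $\mathfrak{X}$ contains a non-abelian $p$-group $K$. Choose
$a\in K$ whose image in $K/Z(K)$ is central of order $p$, and $b\in K$ not
commuting with $a$. Then $c=[a,b]$ is central in $K$, and $c^p=[a^p,b]=1$.
Let $P\le K^3$ be generated by
\[
(a,a,1),\qquad(b,1,a),\qquad(1,b,b).
\]
The commutators of these elements are $(c,1,1)$, $(1,c,1)$, and $(1,1,c)$,
and their $p$-th powers are central in $P$. Thus $P\in\mathfrak{X}$ satisfies
the hypothesis of Proposition~\ref{prop:twist}. Since
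\begin{equation}
\label{eq:hall}
\abs{\Hom(G,P)}=\sum_{\G\le P}\abs{\Aut\G}\,\delta_\G(G),
\end{equation}
the groups $G_1$, $G_2$ of that proposition are distinguished by $\delta_\G$,
for some subgroup $\G$ of $P$.
\end{proof}

\begin{remark}
\label{rem:open}
Closure under products is needed here. For $\G=\Z_m\rtimes\{\pm1\}$, we have
\[
\abs{\Hom(G,\G)}=\sum_{\rho\colon G\to\{\pm1\}}
\abs{\Hom(A_G\otimes_\rho\Z,\Z_m)},
\]
and the abelian groups $A_G\otimes_\rho\Z$ are determined by their Fitting
ideals. Subgroups of dihedral groups are cyclic or dihedral. So, by
\eqref{eq:hall} and induction, the Alexander ideals determine all dihedral
Hall invariants, including those of dihedral $2$-groups.

We have not found which individual groups with a non-abelian nilpotent
quotient share this property. Such a group must be metabelian and cyclotomic,
by Theorem~\ref{thm:ideals}. For these groups, Propositions~\ref{prop:count}
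and \ref{prop:e} compute from the ideals the number of surjective lifts of
each epimorphism $G\surj N$. What is missing is the count at the level of $N$.
\end{remark}

\section{Finite-index subgroups and arrangements}
\label{sec:apps}

We end with two applications, in the settings considered in \cite{MS1}.

\subsection{Counting subgroups}
Let $a_k(G)$ be the number of subgroups of index $k$ in $G$, and
$a_k^\nor(G)$ the number of normal ones. In \cite[\S8]{MS1}, the
characteristic varieties and $H_1(G)$ are used to compute $a_k$ for $k\le3$,
and $a_k^\nor$ when $k$ is a product of at most two primes.

\begin{cor}
\label{cor:index}
The characteristic varieties determine $a_k$ if and only if $k\le3$. They
determine $a_k^\nor$ if and only if every group of order $k$ satisfies the
conditions of Theorem~\ref{thm:fields}. This is the case for all square-free
$k$ and for $k=12$, but not for $k=8$.
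\end{cor}

\begin{proof}
For $k\ge4$, the symmetric group $S_k$ has the same Alexander module as
$S_k/S_k''$. It has more subgroups of index $k$, because a point stabilizer
does not contain $S_k''$.

Next, $a_k^\nor=\sum_{\abs{\G}=k}\delta_\G$, which gives the sufficiency of
the condition. If some $\G$ of order $k$ fails it, take $L\ne1$ as in the
proof of Theorem~\ref{thm:fields}. The kernel of $\wG\surj\G$ does not
contain $L$, so $a_k^\nor(\wG)>a_k^\nor(\wG/L)$.

A group of square-free order is metacyclic with cyclic Sylow subgroups, so
$\G'=D$ is a sum of modules of prime order with non-trivial action. In each
of the three non-abelian groups of order $12$, the module $\G'$ is simple
with non-trivial action. In a non-abelian group of order $8$, it is central.
\end{proof}

\subsection{Arrangement groups}
Let $\A=\{H_1,\dots,H_n\}$ be a central arrangement of complex hyperplanes,
and $G(\A)$ the fundamental group of its complement. Then $H_1(G(\A))$ is
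free abelian on the meridians $t_1,\dots,t_n$. Deconing with respect to $H_n$
gives $G(\A)=G^*\times\Z$, where $H_1(G^*)$ is spanned by
$t_1,\dots,t_{n-1}$, and the generator of $\Z$ has class $t_1\cdots t_n$; see
\cite[\S9]{MS1}. The extra factor required in Theorem~\ref{thm:all} is thus
already present.

\begin{cor}
\label{cor:arr}
Suppose a bijection between central arrangements $\A_1$ and $\A_2$ matches
the jump loci of their groups over finite rings; for instance, suppose the
Alexander modules are isomorphic over the resulting identification of group
rings. Then $\delta_\G(G(\A_1))=\delta_\G(G(\A_2))$, for every finite
metabelian group $\G$.
\end{cor}

\begin{proof}
Decone with respect to corresponding hyperplanes. By Theorem~\ref{thm:all},
the groups $G_1^*$ and $G_2^*$ have the same metabelian Hall invariants. By
\eqref{eq:hall}, which holds for any finite target, they have equally many
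homomorphisms to each finite metabelian group. The same is then true of
$G(\A_1)$ and $G(\A_2)$, because
\[
\abs{\Hom(G^*\times\Z,\G)}=\sum_{g\in\G}\abs{\Hom(G^*,C_\G(g))},
\]
where $C_\G(g)$ is the centralizer of $g$. Induction on $\abs{\G}$, using
\eqref{eq:hall} once more, completes the proof.
\end{proof}

\end{document}
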